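\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Hess}{\mathcal H}
\newcommand{\Spr}{\mathcal S}

\begin{document}
\pagestyle{plain}

\title{Betti numbers of nilpotent Hessenberg varieties and unions of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nilpotent Hessenberg variety in type $A$, and in particular every Springer fiber in type $A$, has the Betti numbers of an explicit union of Schubert varieties in a partial flag variety. The union can also be chosen so that the two cohomology rings have a common Gr\"obner degeneration. The proof characterizes the Betti numbers of unions of Schubert varieties in varieties of flags $V_1\subset\cdots\subset V_k$. Our partial flag variety generally belongs to a larger group. We do not settle the stronger question, studied by Precup and Tymoczko, of whether the union can always be found in the original flag variety. We do find it there for all Springer fibers of hook shape and, for every nilpotent matrix, for all Hessenberg varieties of maximal parabolic type.
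\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nilpotent Hessenberg varieties are subvarieties of the variety $\Fl_n$ of complete flags in $\CC^n$. Each is determined by a nilpotent matrix $N$ together with a function $h$ that limits how far $N$ may move each subspace in a flag \cite{DPS92}. The family contains the Springer fibers, whose cohomology realizes the irreducible representations of the symmetric group \cite{Spr76}, and the Peterson variety, which encodes quantum cohomology \cite{Kos96}. These varieties are usually singular and often reducible. Tymoczko showed that they are nonetheless paved by affine spaces \cite{Tym06}.

In this paper we compare their Betti numbers with those of unions of Schubert varieties. The comparison began with work of Harada-Tymoczko on the Peterson variety \cite{HT17}. Mbirika then described the Betti numbers of regular nilpotent Hessenberg varieties \cite{Mbi10}, and Reiner recognized them as Betti numbers of smooth Schubert varieties. These coincidences led to the question of whether every nilpotent Hessenberg variety has the Betti numbers of a union of Schubert varieties; see \cite[Section 1]{PT19} and \cite[Section 5]{Tym16} for the history.

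The work closest to ours is that of Precup-Tymoczko. They gave an affirmative answer for Springer fibers whose Jordan type has at most three rows or at most two columns \cite{PT19}, and extended this to parabolic Hessenberg varieties of the same Jordan types \cite{PT21}. They turn each monomial in the Garsia-Procesi basis \cite{GP92} into a permutation and prove that the resulting set is closed downward in Bruhat order. They also showed that this closure property fails for the partition $(3,1,1,1)$.

Our main result, Theorem \ref{main}, has no hypothesis on the Jordan type of $N$ or on $h$. It says that every nilpotent Hessenberg variety in $\Fl_n$ has the Betti numbers of a union of Schubert varieties in the variety of partial flags
\[
V_1\subset V_2\subset\cdots\subset V_{n-1}\subset\CC^{2n-2}.
\]
For a Springer fiber with $\ell\geq2$ Jordan blocks, $\CC^{2n-2}$ may be replaced by $\CC^{n+\ell-2}$. The Schubert cells in the union are listed by a lexicographic rule. Precup-Tymoczko suggested that a degeneration might lie behind such coincidences. Theorem \ref{degeneration} provides one at the level of cohomology rings.

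The proof does not use any particular monomial basis. We first compress a basis by the theorem of Clements-Lindstr\"om \cite{CL69} and only then read its exponents as codes of permutations. A compressed set of codes turns out to be closed in Bruhat order. This also determines which sequences are the Betti numbers of a union of Schubert varieties in some variety of flags $V_1\subset\cdots\subset V_k$: they are the Hilbert functions of the Artinian graded quotients of a polynomial ring in $k$ variables. The necessity of this condition is standard, and was used for Bruhat intervals by Bj\"orner-Ekedahl \cite{BE09}; Bolognini-Sentinelli also pass from Bruhat intervals to multicomplexes of codes \cite{BS25}. We need the opposite direction.

The choice of ambient variety matters. All of the earlier results above produce a union of Schubert varieties inside $\Fl_n$ itself, and \emph{we do not settle the question in that stronger form}. No argument using only the generation of cohomology in degree two can do so. For instance, $1+q+q^2$ is the Poincar\'e polynomial of the projective plane but not of a union of Schubert varieties in any complete flag variety, because a permutation of length two lies above two simple reflections. We prove the stronger form for three families, each of which allows arbitrarily many rows and columns: Springer fibers of hook shape, all Hessenberg varieties of maximal parabolic type, and Hessenberg varieties with a sufficiently large final block.

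Section \ref{background} fixes notation and states the results that we quote. Section \ref{unions} constructs unions of Schubert varieties with prescribed Betti numbers. Section \ref{hessenberg} applies the construction to nilpotent Hessenberg varieties. Section \ref{original} treats the three families in $\Fl_n$, in Theorems \ref{hooks}, \ref{maximal}, and \ref{block}.

\section{Background}\label{background}

\subsection{Notation}
Cohomology has complex coefficients. All of our varieties have cohomology only in even degrees, and we write
\[
P(Z)=\sum_d b_d(Z)\,q^d,\qquad b_d(Z)=\dim H^{2d}(Z).
\]
If a projective variety is paved by affine spaces then $b_d$ is the number of cells of dimension $d$. We set $[m]=1+q+\cdots+q^{m-1}$ and $[m]!=[1][2]\cdots[m]=P(\Fl_m)$.

For $k,m\geq1$ let $\F(k,m)$ be the variety of flags $V_1\subset\cdots\subset V_k\subset\CC^{k+m}$ with $\dim V_i=i$. Thus $\F(n-1,1)=\Fl_n$. Its cohomology is generated by the classes $x_i=-c_1(V_i/V_{i-1})$ for $1\leq i\leq k$. We give each $x_i$ degree one.

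The \emph{code} of a permutation $w\in S_M$ is the vector with entries
\[
c_i(w)=\#\{p>i: w(p)<w(i)\}.
\]
The code is a bijection from $S_M$ to the integer vectors with $0\leq c_i\leq M-i$, and the sum of the entries is the length of $w$. When $M=k+m$, we call $(c_1(w),\ldots,c_k(w))$ the \emph{truncated code}. It determines and is determined by $w(1),\ldots,w(k)$. So truncated codes index the Schubert cells of $\F(k,m)$, and the cell indexed by $a$ has dimension $|a|=\sum a_i$. A union of cells of $\F(k,m)$ is closed exactly when its preimage in $\Fl_{k+m}$ is closed, that is, when the corresponding set of permutations is closed downward in Bruhat order. A nonempty closed union of cells is the same thing as a union of Schubert varieties.

We use the following properties of Schubert polynomials in Theorem \ref{degeneration} only.

\begin{fact}[{\cite[Chapter IV and Appendix]{Mac91}}]\label{schubert}
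For $a\in\mathbb Z_{\geq0}^k$ let $\mathfrak S_a$ be the Schubert polynomial of the permutation with code $(a_1,\ldots,a_k,0,0,\ldots)$. These polynomials form a basis of $\CC[x_1,\ldots,x_k]$. The leading monomial of $\mathfrak S_a$ in the lexicographic order with $x_k>\cdots>x_1$ is $x^a$. The image of $\mathfrak S_a$ in $H^*(\F(k,m))$ is the basis class dual to the cell indexed by $a$ if there is such a cell, and is zero otherwise.
\end{fact}

\subsection{Background on Hessenberg varieties}
Throughout, $n\geq2$.

\begin{definition}
A \emph{Hessenberg function} is a weakly increasing map $h$ from $\{1,\ldots,n\}$ to itself with $h(i)\geq i$. For an $n\times n$ matrix $N$, the \emph{Hessenberg variety} is
\[
\Hess(N,h)=\{V_\bullet\in\Fl_n: NV_i\subseteq V_{h(i)}\text{ for all }i\}.
\]
\end{definition}

From now on $N$ is nilpotent, with Jordan type $\lambda=(\lambda_1\geq\cdots\geq\lambda_\ell>0)$. The \emph{Springer fiber} $\Spr_\lambda$ is the Hessenberg variety for the identity function $\mathrm{id}$. The affine paving of \cite{Tym06} shows that $\Hess(N,h)$ has no odd cohomology.

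\begin{fact}[\cite{Spa76,DP81,GP92}]\label{springer}
The restriction $H^*(\Fl_n)\to H^*(\Spr_\lambda)$ is surjective. Moreover
\[
P(\Spr_\lambda)=\sum_{i=1}^{\ell}q^{i-1}P(\Spr_{\lambda^{(i)}}),
\]
where $\lambda^{(i)}$ is obtained by subtracting one from $\lambda_i$ and sorting the parts.
\end{fact}

Let $\mathcal X_h$ be the variety of pairs $(X,V_\bullet)\in\mathfrak{sl}_n\times\Fl_n$ with $V_\bullet\in\Hess(X,h)$. It is a vector bundle over $\Fl_n$, and the projection $\pi_h:\mathcal X_h\to\mathfrak{sl}_n$ is proper. Put $K_h=R\pi_{h*}\CC$. The complex $K_{\mathrm{id}}$ is the Grothendieck-Springer sheaf. Up to shift, its simple summands are the intersection complexes on $\mathfrak{sl}_n$ attached to the irreducible representations of $S_n$. The next result is due to B\u{a}libanu-Crooks in type $A$, and Precup-Sommers proved it in all types.

\begin{fact}[\cite{BC24,PS22}]\label{support}
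For every Hessenberg function $h$, the complex $K_h$ is a finite direct sum of shifts of direct summands of $K_{\mathrm{id}}$.
\end{fact}

\section{Unions of Schubert varieties with prescribed Betti numbers}\label{unions}

In this section we give a condition on a set of truncated codes which guarantees that the corresponding union of cells is closed. We then show that compression produces sets satisfying this condition.

\subsection{Stable sets of codes}
Let $C(k,m)=\{0,1,\ldots,m\}^k$. Every element of this cube is a truncated code for $\F(k,m)$, since $m\leq k+m-i$ for $i\leq k$. Let $e_1,\ldots,e_k$ be the standard basis vectors.

\begin{definition}
A nonempty set $\B\subseteq C(k,m)$ is an \emph{order ideal} if $a-e_i\in\B$ whenever $a\in\B$ and $a_i>0$. An order ideal is \emph{stable} if $a-e_i+e_j\in\B$ whenever $a\in\B$, $i<j$, and $a-e_i+e_j\in C(k,m)$. We write $Y(\B)\subseteq\F(k,m)$ for the union of the Schubert cells indexed by $\B$.
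\end{definition}

Bruhat order is stronger than the componentwise order on codes. The following elementary calculation records the difference.

\begin{lemma}\label{cover}
Suppose $w$ covers $w'$ in Bruhat order. There are indices $i<j$ and an integer $t\geq0$ such that the codes of $w$ and $w'$ agree outside positions $i$ and $j$, while
\[
c_i(w')=c_i(w)-t-1\qquad\text{and}\qquad c_j(w')=c_j(w)+t<c_i(w).
\]
\end{lemma}

\begin{proof}
The permutation $w'$ is obtained from $w$ by exchanging the entries in positions $i<j$, where $w(i)>w(j)$ and no position between $i$ and $j$ holds a value between $w(j)$ and $w(i)$. Let
\[
t=\#\{p>j: w(j)<w(p)<w(i)\}.
\]
If $p<i$ or $p>j$, the set of values to the right of position $p$ is unchanged. If $i<p<j$, then $w(j)$ is replaced by $w(i)$ in that set, and $w(p)$ compares in the same way with both. So $c_p(w')=c_p(w)$ for $p\neq i,j$.

The entry $c_j(w')$ counts the values to the right of position $j$ that are less than $w(i)$, and there are $c_j(w)+t$ of them. Each is counted by $c_i(w)$, and so is $w(j)$. This gives the inequality. The formula for $c_i(w')$ follows because the length drops by one.
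\end{proof}

\begin{proposition}\label{closed}
Let $\B\subseteq C(k,m)$ be a stable order ideal. Then $Y(\B)$ is a union of Schubert varieties in $\F(k,m)$, and
\[
P(Y(\B))=\sum_{a\in\B}q^{|a|}.
\]
Its preimage in $\Fl_{k+m}$ is a union of Schubert varieties with Poincar\'e polynomial $[m]!\,P(Y(\B))$.
\end{proposition}

\begin{proof}
Suppose that $w\in S_{k+m}$ has truncated code $a\in\B$ and covers $w'$, with truncated code $a'$. Take $i,j,t$ as in Lemma \ref{cover}. If $i>k$ then $a'=a$. If $i\leq k<j$ then $a'=a-(t+1)e_i$, which lies in $\B$ because $\B$ is an order ideal.

Now suppose $j\leq k$ and consider the vectors
\[
a^{(s)}=a-e_i+s(e_j-e_i),\qquad 0\leq s\leq t.
\]
They all lie in $C(k,m)$, since $a_i-t-1\geq0$ and $a_j+t<a_i\leq m$. We have $a^{(0)}\in\B$, and stability gives $a^{(s)}\in\B$ for each $s$ in turn. In particular $a'=a^{(t)}\in\B$.

Thus the permutations with truncated code in $\B$ are closed downward in Bruhat order. Both Poincar\'e polynomials follow by counting cells; the last $m$ entries of the code are unrestricted and contribute $[m]!$.
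\end{proof}

\subsection{Compression}
Order $C(k,m)$ lexicographically, so that $a$ precedes $a'$ when $a_i<a_i'$ at the first index where they differ.

\begin{definition}
Let $f=\sum f_dq^d$, where each $f_d$ is a nonnegative integer no larger than the number of $a\in C(k,m)$ with $|a|=d$. Define $L_{k,m}(f)$ to be the set which contains, for each $d$, the first $f_d$ elements $a\in C(k,m)$ with $|a|=d$.
\end{definition}

We need the Clements-Lindstr\"om theorem only for chains of equal length.

\begin{fact}[\cite{CL69}]\label{CL}
If $\A\subseteq C(k,m)$ is an order ideal and $f=\sum_{a\in\A}q^{|a|}$, then $L_{k,m}(f)$ is an order ideal.
\end{fact}

\begin{theorem}\label{realize}
Let $I\subsetneq\CC[x_1,\ldots,x_k]$ be a homogeneous ideal that contains $x_1^{m+1},\ldots,x_k^{m+1}$, and let $f$ be the Hilbert series of the quotient. Then $Y(L_{k,m}(f))$ is a union of Schubert varieties in $\F(k,m)$ with Poincar\'e polynomial $f$. Its preimage in $\Fl_{k+m}$ is a union of Schubert varieties with Poincar\'e polynomial $[m]!\,f$.
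\end{theorem}

\begin{proof}
Choose a monomial order and let $\A$ be the set of exponents of the monomials outside the initial ideal of $I$. These monomials form a basis of the quotient. The initial ideal contains each $x_i^{m+1}$, so $\A$ is an order ideal in $C(k,m)$ with $\sum_{a\in\A}q^{|a|}=f$. Hence $L_{k,m}(f)$ is defined, and it is an order ideal by Fact \ref{CL}. It is stable, because for $i<j$ the vector $a-e_i+e_j$ has the same sum as $a$ and precedes $a$. Proposition \ref{closed} completes the proof.
\end{proof}

\begin{corollary}\label{characterization}
Fix $k\geq1$. A polynomial is the Poincar\'e polynomial of a union of Schubert varieties in $\F(k,m)$ for some $m$ if and only if it is the Hilbert series of a nonzero finite-dimensional graded quotient of $\CC[x_1,\ldots,x_k]$.
\end{corollary}

\begin{proof}
If $Y$ is a union of Schubert varieties then the classes of its cells are part of a basis of $H_*(\F(k,m))$. So $H^*(\F(k,m))\to H^*(Y)$ is surjective, and $H^*(Y)$ is generated by $x_1,\ldots,x_k$. Conversely, in a finite-dimensional graded quotient each $x_i^{m+1}$ vanishes when $m$ is large, so Theorem \ref{realize} applies.
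\end{proof}

\section{Betti numbers of nilpotent Hessenberg varieties}\label{hessenberg}

We now check that the cohomology of a nilpotent Hessenberg variety satisfies the hypotheses of Theorem \ref{realize}. We then deduce the main theorem and its refinement for cohomology rings.

\subsection{Generators and their powers}
The first lemma is a formal consequence of Facts \ref{springer} and \ref{support}.

\begin{lemma}\label{surjective}
The restriction $H^*(\Fl_n)\to H^*(\Hess(N,h))$ is surjective.
\end{lemma}

\begin{proof}
Consider the complexes $K$ on $\mathfrak{sl}_n$ for which the map $H^*(\mathfrak{sl}_n,K)\to H^*(K_N)$ to the cohomology of the stalk at $N$ is surjective. This map is natural in $K$, so the class of such complexes is closed under shifts, finite direct sums, and direct summands.

By proper base change, the map for $K=K_h$ is the restriction $H^*(\mathcal X_h)\to H^*(\Hess(N,h))$. Since $\mathcal X_h$ is a vector bundle over $\Fl_n$, this is the map in the statement. Fact \ref{springer} says that $K_{\mathrm{id}}$ belongs to the class, and Fact \ref{support} then shows that $K_h$ does too.
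\end{proof}

The next lemma uses a finite-dimensional form of Lusztig's description of nilpotent operators by lattices \cite{Lus81}.

\begin{lemma}\label{powers}
Let $1\leq k<n$ and let $Z\subseteq\F(k,n-k)$ be the variety of flags all of whose members are $N$-stable. Then $x_i^\ell=0$ in $H^*(Z)$ for $1\leq i\leq k$.
\end{lemma}

\begin{proof}
Regard $\CC^n$ as a $\CC[z]$-module on which $z$ acts by $N$. It embeds in $W=(\CC[z]/z^{n+1})^{\ell}$ with image inside $zW$. For each flag in $Z$, multiplication by $z$ gives an exact sequence
\[
0\longrightarrow\ker(z|_W)\longrightarrow z^{-1}V_{i-1}\longrightarrow V_{i-1}\longrightarrow0,
\]
where the preimage is taken in $W$. This is an exact sequence of vector bundles on $Z$ whose first term is trivial of rank $\ell$. Since $V_{i-1}$ is $N$-stable, it is a subbundle of $z^{-1}V_{i-1}$. The quotient $E=z^{-1}V_{i-1}/V_{i-1}$ therefore has rank $\ell$ and total Chern class $1$.

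The nilpotent operator $N$ acts by zero on the line $V_i/V_{i-1}$, so this line is a subbundle of $E$. The quotient has rank $\ell-1$ and total Chern class $(1-x_i)^{-1}$. Its Chern class of degree $\ell$ is $x_i^\ell$, which must vanish.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $N$ be any nilpotent $n\times n$ matrix, let $h$ be any Hessenberg function, and put $f=P(\Hess(N,h))$. Let $m=n-1$. Then $Y(L_{n-1,m}(f))$ is a union of Schubert varieties in $\F(n-1,m)$ with the same Betti numbers as $\Hess(N,h)$. If $h=\mathrm{id}$ and $N$ has $\ell\geq2$ Jordan blocks, the same statement holds with $m=\ell-1$.

In either case, $\Hess(N,h)\times\Fl_m$ has the Betti numbers of a union of Schubert varieties in the complete flag variety $\Fl_{n-1+m}$.
\end{theorem}

\begin{proof}
By Lemma \ref{surjective}, the ring $H^*(\Hess(N,h))$ is a graded quotient of $\CC[x_1,\ldots,x_{n-1}]$ with Hilbert series $f$. In $H^*(\Fl_n)$ we have $\prod_{j=1}^n(u-x_j)=u^n$, where $x_n=-c_1(\CC^n/V_{n-1})$. Substituting $u=x_i$ gives $x_i^n=0$. If $h=\mathrm{id}$, then Lemma \ref{powers} with $k=n-1$ gives $x_i^\ell=0$. So $x_i^{m+1}=0$ in both cases, and Theorem \ref{realize} proves all of the claims.
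\end{proof}

Replacing compression by a generic initial ideal preserves more than the Betti numbers.

\begin{theorem}\label{degeneration}
Let $m\geq\max(1,\dim\Hess(N,h))$. There is a union of Schubert varieties $Y\subseteq\F(n-1,m)$ and there are graded presentations
\[
H^*(\Hess(N,h))\cong\CC[x_1,\ldots,x_{n-1}]/I,\qquad H^*(Y)\cong\CC[x_1,\ldots,x_{n-1}]/J
\]
such that an initial ideal of $I$ equals an initial ideal of $J$. In particular, the two rings degenerate flatly to the same monomial algebra.
\end{theorem}

\begin{proof}
Take the presentation from Lemma \ref{surjective} and make a generic linear change of variables. Call the resulting ideal $I$, and let $G$ be its initial ideal for a monomial order with $x_1>\cdots>x_{n-1}$. By the theorem of Galligo and Bayer-Stillman, $G$ is Borel-fixed. In characteristic zero this means that if $u$ is a monomial, $x_ju\in G$, and $i<j$, then $x_iu\in G$ \cite[Section 15.9]{Eis95}.

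Let $\B=\{a: x^a\notin G\}$. Each $a\in\B$ satisfies $|a|\leq\dim\Hess(N,h)\leq m$, so $\B$ is an order ideal in $C(n-1,m)$. The contrapositive of the Borel-fixed property says that $\B$ is stable. By Proposition \ref{closed}, $Y=Y(\B)$ is a union of Schubert varieties.

The class dual to a cell of $\F(n-1,m)$ restricts to the corresponding basis class of $H^*(Y)$ if the cell lies in $Y$, and to zero otherwise. By Fact \ref{schubert}, the kernel $J$ of $\CC[x_1,\ldots,x_{n-1}]\to H^*(Y)$ is therefore spanned by the polynomials $\mathfrak S_a$ with $a\notin\B$. For the order in Fact \ref{schubert}, their leading monomials are the distinct monomials $x^a$ with $a\notin\B$. Hence the initial ideal of $J$ for that order is $G$.
\end{proof}

\section{Unions of Schubert varieties in the original flag variety}\label{original}

This section gives three families for which the union of Schubert varieties can be taken in $\Fl_n$. In each case the Poincar\'e polynomial already has a factor that accounts for the fibers of a projection from $\Fl_n$ to a partial flag variety.

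\subsection{Springer fibers of hook shape}

\begin{theorem}\label{hooks}
Let $\lambda=(k,1^r)$ with $k,r\geq1$ and $n=k+r$. The Schubert cells of the permutations $w\in S_n$ with
\[
c_1(w)+\cdots+c_k(w)\leq r
\]
form a union of Schubert varieties in $\Fl_n$ with the same Betti numbers as $\Spr_\lambda$.
\end{theorem}

\begin{proof}
The set $\{a\in\mathbb Z^k_{\geq0}:|a|\leq r\}$ is a stable order ideal in $C(k,r)$. Let $f_{k,r}=\sum q^{|a|}$ be its generating function, and put $f_{k,0}=1$. By Proposition \ref{closed} it suffices to prove that $P(\Spr_{(k,1^r)})=[r]!\,f_{k,r}$.

If $r=0$ both sides are $1$, and if $k=1$ both sides are $[r+1]!$. For $k\geq2$ and $r\geq1$, Fact \ref{springer} gives
\[
P(\Spr_{(k,1^r)})=P(\Spr_{(k-1,1^r)})+q[r]\,P(\Spr_{(k,1^{r-1})}).
\]
Separating the vectors with $a_1=0$ from those with $a_1>0$ gives $f_{k,r}=f_{k-1,r}+qf_{k,r-1}$. Thus $[r]!\,f_{k,r}$ satisfies the same recursion, and the claim follows by induction on $k+r$.
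\end{proof}

\begin{example}
Take $\lambda=(3,1,1,1)$, the partition for which the construction in \cite{PT19} first fails. The permutations in $S_6$ with $c_1+c_2+c_3\leq3$ give a union of ten Schubert varieties of dimension six. Its Poincar\'e polynomial is
\[
[3]!\,(1+3q+6q^2+10q^3)=1+5q+14q^2+29q^3+35q^4+26q^5+10q^6,
\]
which equals $P(\Spr_\lambda)$. \qed
\end{example}

\subsection{Hessenberg varieties of maximal parabolic type}
Let $G_{\lambda,i}$ be the variety of $i$-dimensional subspaces stable under a nilpotent operator of Jordan type $\lambda$. For a nonempty partition $\lambda$, let $\overline\lambda$ be obtained by deleting the first row. Let $\lambda^-$ be obtained by deleting the lowest box of the last column, that is, by shortening one longest row. The next lemma is the geometric form of a recursion of Stehling for counting subgroups of abelian $p$-groups \cite{Ste92}.

\begin{lemma}\label{grassmannian}
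The variety $G_{\lambda,i}$ is paved by affine spaces. If $\lambda$ has $\ell\geq1$ rows and $i\geq1$, then every cell has dimension at most $i(\ell-1)$, and
\[
P(G_{\lambda,i})=P(G_{\lambda^-,i-1})+q^iP(G_{\overline\lambda,i}).
\]
\end{lemma}

\begin{proof}
The variety is a point if $i=0$ and is empty if $i>|\lambda|$. Otherwise write the underlying $\CC[z]$-module as $C\oplus V'$, where $C$ is a longest Jordan block, and let $v$ span the kernel of $z$ on $C$. The stable subspaces containing $v$ form a closed subvariety isomorphic to $G_{\lambda^-,i-1}$.

Any other stable subspace meets $C$ in zero. It is therefore the graph of a module homomorphism $U\to C$, where $U\subseteq V'$ is a stable subspace of dimension $i$. No Jordan block of $U$ is longer than $C$, so these homomorphisms form a space of dimension $i$. Hence the open complement is a vector bundle of rank $i$ over $G_{\overline\lambda,i}$. It is empty when $\ell=1$. Vector bundles on affine spaces are trivial, so all of the claims follow by induction on $|\lambda|$.
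\end{proof}

We imitate this recursion with partitions. Set $D(\lambda,0)=\{\varnothing\}$, and let $D(\varnothing,i)$ be empty for $i\geq1$. For $\lambda\neq\varnothing$ and $i\geq1$ set
\begin{equation}\label{recursion}
D(\lambda,i)=D(\lambda^-,i-1)\ \sqcup\ \{\nu+(1^i):\nu\in D(\overline\lambda,i)\}.
\end{equation}
Here $\nu+(1^i)$ is $\nu$ with a new first column of height $i$. By induction, the partitions in the first set have fewer than $i$ rows and those in the second have exactly $i$ rows.

\begin{lemma}\label{young}
Every partition in $D(\lambda,i)$ fits in a rectangle with $i$ rows and $|\lambda|-i$ columns. The set $D(\lambda,i)$ is closed under removing a corner box.
\end{lemma}

\begin{proof}
Induction using \eqref{recursion} shows that $D(\lambda,i)$ is empty for $i>|\lambda|$. The same induction proves the first claim, since $|\lambda^-|=|\lambda|-1$ and $|\overline\lambda|\leq|\lambda|-1$.

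Next we show that
\begin{equation}\label{monotone}
\mu\subseteq\lambda\quad\text{implies}\quad D(\mu,i)\subseteq D(\lambda,i).
\end{equation}
This is clear if $i=0$ or $\mu=\varnothing$. Otherwise $\overline\mu\subseteq\overline\lambda$. Also $\mu^-\subseteq\lambda^-$: if the box deleted from $\lambda$ belongs to $\mu$, it is the lowest box of the last column of $\mu$ as well. So \eqref{monotone} follows by induction.

We prove the second claim by induction on $|\lambda|$. It holds for the first set in \eqref{recursion}. Consider $\nu+(1^i)$ with $\nu\in D(\overline\lambda,i)$, and note that $\overline\lambda\neq\varnothing$. Removing a corner outside the first column amounts to removing a corner of $\nu$, so induction applies again.

It remains to remove the lowest box of the first column. This box is a corner only if $\nu$ has fewer than $i$ rows, in which case $\nu\in D((\overline\lambda)^-,i-1)$. The resulting partition is $\nu+(1^{i-1})$. If $i=1$, it is empty and lies in $D(\lambda^-,0)$. Suppose $i\geq2$. The partition $\overline{\lambda^-}$ equals $\overline\lambda$ when $\lambda_1>\lambda_2$ and equals $(\overline\lambda)^-$ when $\lambda_1=\lambda_2$. In both cases \eqref{monotone} gives $\nu\in D(\overline{\lambda^-},i-1)$. Therefore
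\[
\nu+(1^{i-1})\in D(\lambda^-,i-1)\subseteq D(\lambda,i).\qedhere
\]
\end{proof}

\begin{theorem}\label{maximal}
Let $1\leq i<n$. Define $h(j)=i$ for $j\leq i$ and $h(j)=n$ for $j>i$. For every nilpotent matrix $N$, the variety $\Hess(N,h)$ has the Betti numbers of a union of Schubert varieties in $\Fl_n$.
\end{theorem}

\begin{proof}
The Schubert cells of the Grassmannian of $i$-planes in $\CC^n$ are indexed by the partitions in an $i\times(n-i)$ rectangle. The dimension of a cell is the number of boxes, and the closure order is containment. By Lemma \ref{young}, the cells indexed by $D(\lambda,i)$ form a union of Schubert varieties $Y$. Comparing \eqref{recursion} with Lemma \ref{grassmannian} gives $P(Y)=P(G_{\lambda,i})$.

The preimage of $Y$ in $\Fl_n$ is a union of Schubert varieties, and the preimage of $G_{\lambda,i}$ is $\Hess(N,h)$. By the Leray-Hirsch theorem, passing to the preimage multiplies both Poincar\'e polynomials by $[i]!\,[n-i]!$.
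\end{proof}

\subsection{Hessenberg functions with a large final block}
The last family is one in which the extra factor $\Fl_m$ of Theorem \ref{main} is supplied by the Hessenberg variety itself.

\begin{theorem}\label{block}
Let $n=k+m$ with $k,m\geq1$, and suppose that $h(k)=k$ and $h(k+1)=n$. Let $N$ be nilpotent with $\ell$ Jordan blocks. Assume that one of the following holds:
\begin{enumerate}
\item $m\geq k(\ell-1)+\binom k2$;
\item $m\geq\ell-1$ and $h(i)=i$ for all $i\leq k$.
\end{enumerate}
Then $\Hess(N,h)$ has the Betti numbers of a union of Schubert varieties in $\Fl_n$.
\end{theorem}

\begin{proof}
The conditions defining $\Hess(N,h)$ involve only $V_1,\ldots,V_k$. So $\Hess(N,h)$ is the preimage of a closed subvariety $Z\subseteq\F(k,m)$ under the projection from $\Fl_n$, whose fiber is $\Fl_m$. Choose classes in $H^*(\Fl_n)$ that restrict to a basis of the cohomology of each fiber. By the Leray-Hirsch theorem, they form a basis of $H^*(\Fl_n)$ over $H^*(\F(k,m))$, and their restrictions form a basis of $H^*(\Hess(N,h))$ over $H^*(Z)$. Hence
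\[
P(\Hess(N,h))=[m]!\,P(Z),
\]
and Lemma \ref{surjective} implies that $H^*(\F(k,m))\to H^*(Z)$ is surjective. Thus $x_1,\ldots,x_k$ generate $H^*(Z)$.

We claim that each $x_i^{m+1}$ vanishes in $H^*(Z)$. In case (2) this follows from Lemma \ref{powers}. In case (1), the map $V_\bullet\mapsto V_k$ sends $Z$ to $G_{\lambda,k}$ with fibers of dimension at most $\binom k2$. Lemma \ref{grassmannian} then gives $\dim Z\leq m$, which proves the claim. Theorem \ref{realize} now produces a union of Schubert varieties in $\Fl_{k+m}=\Fl_n$ with Poincar\'e polynomial $[m]!\,P(Z)$.
\end{proof}

\end{document}
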